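\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}
\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\fa{\mathfrak a}
\newcommand\fc{\mathfrak c}
\newcommand\fh{\mathfrak h}
\newcommand\fl{\mathfrak l}
\newcommand\fm{\mathfrak m}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\cE{\mathcal E}
\newcommand\cF{\mathcal F}
\newcommand\cW{\mathcal W}
\newcommand\cY{\mathcal Y}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ad{ad}
\DeclareMathOperator\conv{conv}
\DeclareMathOperator\Frac{Frac}
\DeclareMathOperator\Spec{Spec}
\newcommand{\new}[1]{\textbf{#1}}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{example}{Example}

\title{Recovering a quiver from its Coulomb branch}
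\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We solve the isomorphism problem for Coulomb branches of good unitary quivers whose symmetry is the one predicted by their balanced vertices. Two such Coulomb branches are isomorphic, even as formal singularities, if and only if the quivers differ by Whitney moves at vertices of dimension one. The main step is to show that the integrable system of the Coulomb branch is unique up to conjugacy. For an arbitrary reductive gauge group without neutral monopole operators of small degree, we recover the cocharacter lattice, the Weyl group and the monopole degrees.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Main result}
We determine when two quiver gauge theories without accidental symmetry have isomorphic Coulomb branches.

Let $G$ be a connected complex reductive group with Cartan subalgebra $\fa$, cocharacter lattice $\Lambda$ and Weyl group $W$, and let $N$ be a representation of $G$. Braverman, Finkelberg and Nakajima \cite{BFN18} attach to $(G,N)$ a graded Poisson algebra $A$, whose spectrum $X$ is the \new{Coulomb branch}. It contains the Poisson commutative subalgebra $H=\CC[\fa]^W$, its \new{integrable system}. The grading is governed by
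\[
\Delta(\gamma)=\tfrac12\sum_{\chi}|\chi(\gamma)|-\sum_{\alpha>0}|\alpha(\gamma)|\qquad(\gamma\in\Lambda),
\]
where $\chi$ runs over the weights of $N$ and $\alpha$ over the positive roots of $G$. The theory is \new{good} if $\Delta(\gamma)\ge1$ for all $\gamma\neq0$. Then $X$ is a cone, and we write $\widehat A$ for the completed local ring at its vertex. Primes will always refer to a second theory.

By a \new{quiver} $Q=(\Gamma,v)$ we mean a finite connected graph $\Gamma$ with vertex set $I$, $|I|\ge2$, together with positive integers $(v_i)_{i\in I}$ of greatest common divisor $1$. A vertex with $v_i=1$ is \new{abelian}. Multiple edges are allowed, and so are loops at non-abelian vertices. The associated theory is
\[
G=\Big(\prod_{i\in I}GL(v_i)\Big)\Big/\CC^\times,\qquad N=\bigoplus_{i\to k}\Hom(\CC^{v_i},\CC^{v_k}),
\]
for any orientation of the edges. Framed quivers are included, because a framing amounts to one more abelian vertex.

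Let $(\,,\,)$ be the Cartan form of $\Gamma$ on $\ZZ^I=\bigoplus\ZZ\alpha_i$. Set $m_i=-(v,\alpha_i)$ and call $i$ \new{balanced} if $m_i=0$. For $0\le u\le v$ put
\begin{equation}\label{eq:delta}
\delta(u)=-\tfrac12(u,v-u)=\tfrac12\Big((u,u)+\sum_i m_iu_i\Big).
\end{equation}
We will see that $Q$ is good exactly when $\delta(u)\ge1$ for all $u\ne0,v$, and that the solutions of $\delta(u)=1$ are the roots of the symmetry algebra $A_1$. We call $Q$ \new{plain} if it is good and there is a set $B\subsetneq I$ of balanced vertices such that
\[
\delta(u)=1\quad\Longrightarrow\quad u\text{ or }v-u\text{ is supported on }B.
\]
This says that the symmetry of $X$ is the one which Gaiotto and Witten \cite{GW09} read off from the balanced vertices. Proposition~\ref{plain} shows that a good quiver is plain if it is
\begin{itemize}
\item a framed Dynkin quiver, or a framed affine quiver of level at least $3$;
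\item star-shaped, possibly with loops at the centre, with $m_i\ge3$ at the centre;
\item a framed quiver of any shape whose nonzero balances are large enough.
\end{itemize}

Suppose that $\Gamma$ is a union of two subgraphs meeting only in two abelian vertices $a,b$. A \new{twist} detaches one subgraph and reattaches it with $a$ and $b$ exchanged. The \new{pieces} of $Q$ are the quivers obtained by cutting it at all of its abelian cut vertices. Two quivers are \new{Whitney equivalent} if their pieces can be matched so that corresponding pieces differ by a sequence of twists.

\begin{example}
The abelian $4$-cycles with edge multiplicities $(2,2,3,3)$ and $(2,3,2,3)$ differ by a twist. A quiver with at most one abelian vertex is Whitney equivalent only to quivers isomorphic to it.
\end{example}

\begin{maintheorem}\label{mainA}
Let $Q$ and $Q'$ be good quivers. Assume that both are plain, or else that $Q$ has no $u$ with $\delta(u)=1$ and $2u\le v$. The following are equivalent.
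\begin{enumerate}
\item The $\CC$-algebras $\widehat A$ and $\widehat A'$ are isomorphic.
\item There is a graded Poisson isomorphism $A\to A'$ taking $H$ onto $H'$.
\item The quivers $Q$ and $Q'$ are Whitney equivalent.
\item The pairs $(G,N\oplus N^*)$ and $(G',N'\oplus N'^*)$ are isomorphic.
\end{enumerate}
\end{maintheorem}

Condition (1) involves neither the grading nor the bracket, and it holds whenever $X$ and $X'$ are isomorphic as varieties (Lemma~\ref{positive}). The difficulty lies in the balanced vertices. When they are present, $H$ is in general moved by automorphisms of $X$. We show that it is nevertheless unique up to conjugacy (Theorem~\ref{conjugacy}).

Part of the argument applies to every gauge group. Call $\gamma\in\Lambda$ \new{neutral} if it is nonzero and lies in the rational span of the coroots.

\begin{maintheorem}\label{mainB}
Let $(G,N)$ and $(G',N')$ be good. Assume that $\Delta>2$ and $\Delta'>1$ on neutral cocharacters. If $\widehat A\cong\widehat A'$, then there are a graded Poisson isomorphism $A\to A'$ taking $H$ onto $H'$, and an isomorphism $\Lambda\to\Lambda'$ identifying $W$ with $W'$ and $\Delta$ with $\Delta'$.
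\end{maintheorem}

\subsection{Applications and relation to other work}
\subsubsection{Magnetic quivers and symplectic duality}
A quiver with Coulomb branch $X$ is called a magnetic quiver for $X$. It need not be unique \cite{BLSS25}. Nawata, Sperling, Wang and Zhong \cite{NSWZ21} ask how different magnetic quivers for one space are related, and study pairs consisting of a unitary and an orthosymplectic quiver. Theorem~\ref{mainA} answers the question for plain unitary quivers: they define the same gauge theory. In particular they have the same Higgs branch. Within this class, the symplectic dual of $X$ therefore depends only on the singularity of $X$.

\subsubsection{Earlier classifications}
For abelian theories the closest results are those of Nagaoka \cite{Nag18,Nag19}. Building on Arbo and Proudfoot \cite{AP16}, he classifies affine hypertoric varieties up to $\CC^\times$-equivariant isomorphism by regular matroids, and deduces a criterion for toric quiver varieties. Quiver Coulomb branches with isolated singularities are studied in \cite{BLSS25}. We know of no earlier general reconstruction theorem for non-abelian Coulomb branches.

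Our passage from $\widehat A$ to $A$ combines two known ideas. One is Moser's argument, applied to conical symplectic varieties by Namikawa \cite{Nam13}. The other is the conjugacy of maximal tori of formal automorphisms, used in \cite{XZG26} to show that a conical symplectic singularity is determined by its completion. We include a proof because we also need to match the gradings. At balanced vertices we use Drinfeld's two presentations of the Yangian \cite{Dri88,GRW19} and the identification of Dynkin Coulomb branches with affine Grassmannian slices \cite{KWWY14,BFN19}.

\subsubsection{What remains open}
Some hypothesis is needed in both theorems. By \cite[Lemma 6.9]{BFN18}, the surface $\CC^2/(\ZZ/4)$ is the Coulomb branch of $SL(2)$ with three copies of $\CC^2$, and also of one vertex of dimension $2$ with two loops. It is equally the Coulomb branch of two abelian vertices joined by four edges.

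We do not know whether Theorem~\ref{mainA} holds for all good quivers in our sense. A good quiver which is not plain is the path with $v=(1,2,1)$ and both edges doubled, where $\delta(1,1,0)=1$.

\section{Integrable systems of Coulomb branches}
All theories in this section are good.

\subsection{Monopole operators}\label{ss:monopole}
Let $\cF=\bigoplus_{\gamma\in\Lambda}\CC(\fa)y^\gamma$, with the Poisson bracket
\[
\{f,y^\gamma\}=(\partial_\gamma f)y^\gamma,\qquad\{f,g\}=\{y^\gamma,y^\eta\}=0\qquad(f,g\in\CC(\fa)).
\]
The \new{support} of an element of $\cF$ is the set of $\gamma$ occurring in it. We use the following facts from \cite[\S\S2,3,5,6]{BFN18}.
\begin{itemize}
\item $A$ is a finitely generated normal domain and a Poisson subalgebra of $\cF^W$, and $A\otimes_H\Frac H=\cF^W$. It is $\frac12\ZZ$-graded, and the bracket has degree $-1$.
\item For dominant $\gamma$ there are linear maps $M_\gamma:\CC[\fa]^{W_\gamma}\to A$, raising degree by $\Delta(\gamma)$, whose direct sum is an isomorphism onto $A$. Here $M_0$ is the inclusion of $H$. For $f\ne0$, the support of $M_\gamma(f)$ contains $\gamma$ and lies in the convex hull $\conv(W\gamma)$.
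\item Dualizing a summand of $N$ does not change the pair $(A,H)$ up to isomorphism.
\end{itemize}
Order the dominant cocharacters by $\eta\preceq\gamma$ if $\eta\in\conv(W\gamma)$. If $a=\sum M_\eta(f_\eta)$, then every maximal $\eta$ with $f_\eta\ne0$ lies in the support of $a$. So $a$ is supported in $\conv(W\gamma)$ if and only if all $\eta$ that occur satisfy $\eta\preceq\gamma$. In particular $A\cap\CC(\fa)=H$.

Put $\ft=H_1=(\fa^*)^W$. It acts diagonalizably on $A$, and $M_\gamma(f)$ has weight $\gamma|_\ft$. This weight vanishes exactly when $\gamma$ is zero or neutral. We write $A_k^\ft$ for the zero weight space of $A_k$.

\begin{lemma}\label{centralizer}
The Poisson centralizer of $H_2$ in $A$ is $H$. Consequently, if $A=A'$ as graded Poisson algebras and $H'_2\subset H_2$, then $H'=H$.
\end{lemma}
\begin{proof}
Let $p\in H_2$ be a nondegenerate quadratic form. Then $\partial_\gamma p\ne0$ for $\gamma\ne0$, so an element commuting with $p$ lies in $A\cap\CC(\fa)=H$. If $H_2'\subset H_2$, then $H$ commutes with $H'_2$, so $H\subset H'$. Hence $H'$ commutes with $H_2$, so $H'\subset H$.
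\end{proof}

\subsection{Recovering the bracket and the grading}
By \cite{Bel23}, $X$ has symplectic singularities, and hence canonical singularities \cite{Bea00}. Its symplectic form $\omega$ has degree $1$. By a form on $X$ we mean a regular form on the smooth locus.

\begin{lemma}\label{positive}
For $p\ge1$, nonzero homogeneous $p$-forms on $X$ have positive degree, and closed $p$-forms are exact. The vertex is the unique point at which all derivations of $A$ vanish.
\end{lemma}
\begin{proof}
The doubled grading gives an action morphism $\mathbb A^1\times X\to X$. By \cite{Keb13}, forms pull back functorially along arbitrary morphisms between varieties with klt singularities, extending the usual pull-back. If $\eta$ has degree $k$, its pull-back restricts to $s^{2k}\eta$ on $\{s\}\times X$ for $s\ne0$. It restricts to zero for $s=0$, where the morphism factors through a point. Thus $k>0$. If $\eta$ is closed and $E$ is the Euler derivation, then $k\eta=d\iota_E\eta$.

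A nonzero derivation $\xi$ of degree $k$ gives a form $\iota_\xi\omega$ of degree $k+1$, so $k>-1$. Since $A_{>0}=A_{\ge1}$, it preserves $A_{>0}$. Finally, $E$ vanishes only at the vertex.
\end{proof}

\begin{proposition}\label{graded}
Assume that $\Delta>1$ and $\Delta'>1$ on neutral cocharacters. If $\widehat A\cong\widehat A'$, then there is a graded Poisson isomorphism $A\to A'$ taking $\ft$ onto $\ft'$.
\end{proposition}
\begin{proof}
Identify both completions with one normal local ring $R$, with maximal ideal $\fm$ and dimension $2n$. Forms are the alternating multilinear functions on derivations. So the completed modules of derivations and forms, with the de Rham differential, depend only on $R$, and Lemma~\ref{positive} applies to them termwise.

We first match the brackets. Write $\omega'-\omega=d\vartheta$ and $\omega_s=\omega+s\,d\vartheta$. Then $\omega_s^n=P_s\,\omega^n$, where $P_s\in R$ is polynomial in $s$ and is a unit for $s=0,1$. Choose a smooth path from $0$ to $1$ in $\CC$ which avoids the finitely many $s$ with $P_s\in\fm$. Along it $\omega_s$ is symplectic on the regular locus. By normality it defines a bracket on $R$, and $\iota_{\xi_s}\omega_s=-\vartheta$ defines a derivation $\xi_s$ of $R$. Both depend rationally on $s$. Since all derivations preserve $\fm$, both descend to each finite-dimensional algebra $R/\fm^k$, where the flow of $\xi_s$ exists along the whole path. As $\frac{d}{ds}\omega_s+L_{\xi_s}\omega_s=0$, the limit of these flows is an automorphism of $R$ matching the two brackets. So we may assume $\omega=\omega'$.

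Let $\fl$ be the Lie algebra of derivations which scale $\omega$. Closed $1$-forms are exact, so $\fl=\CC E\oplus\fm$, with $\fm$ acting by Hamiltonian derivations. For $k\ge1$ let $\fm_{>k}$ be the ideal of series in degrees greater than $k$. By hypothesis $A_1^\ft=\ft$. Thus $\fc=\CC E\oplus\ft$ is diagonalizable and self-centralizing in $\fl/\fm_{>k}$, so it is a Cartan subalgebra there. The two filtrations of $\fm$ are cofinal, so the image of $\fc'=\CC E'\oplus\ft'$ is a Cartan subalgebra as well.

We now use conjugacy of Cartan subalgebras \cite[VII, \S3]{Bou}. For $k=1$ the two images are conjugate by a product of automorphisms $\exp\ad x$ with $x\in A_1$. Let $k>1$, and suppose that the images agree modulo $\fm_{>k-1/2}$. Modulo $\fm_{>k}$ they are then Cartan subalgebras of the solvable algebra $\fc\ltimes A_k$, so they are conjugate by some $\exp\ad x$ with $x\in A_k$. The product of all these Poisson automorphisms of $R$ converges. So we may assume $\fc=\fc'$.

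Now $\ft=\fc\cap\fm=\ft'$, and $A=A'$ because both are the sum of the joint eigenspaces of $\fc$ in $R$. Moreover $E'=E+\ad h$ for some $h\in\ft$. For a weight $\beta$ of $A$, let $k(\beta)$ and $k'(\beta)$ be the least degrees in which it occurs. Then $k'(\beta)=k(\beta)+\beta(h)$. Both $k$ and $k'$ are even functions, because $\Delta$ and $\Delta'$ are. Hence $\beta(h)=0$ for all $\beta$, and $E=E'$.
\end{proof}

\subsection{Recovering the lattice}
\begin{proposition}\label{lattice}
A graded Poisson isomorphism $A\to A'$ taking $H$ onto $H'$ yields an isomorphism $\Lambda\to\Lambda'$ identifying $W$ with $W'$ and $\Delta$ with $\Delta'$.
\end{proposition}
\begin{proof}
We describe $(\Lambda,W,\Delta)$ in terms of $(A,H)$. Let $L$ be an algebraic closure of $\Frac H$, and embed $\CC(\fa)$ in it. By Galois descent $A\otimes_HL=\bigoplus_\gamma Ly^\gamma$. For $h\in H$ the operator $\{h,-\}$ is $H$-linear and acts on $y^\gamma$ by the scalar $\partial_\gamma h$. The map $\gamma\mapsto\partial_\gamma|_H$ is additive and injective. So $\Lambda$ is the group of joint eigenvalues of these operators, and $W$ is the image of the Galois group of $L/\Frac H$ acting on it.

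The support of an element of $A$ is read off from its decomposition into eigenvectors. By \S\ref{ss:monopole}, $\Delta(\gamma)$ is the least degree of a homogeneous element whose support contains $\gamma$ and lies in $\conv(W\gamma)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainB}]
By Proposition~\ref{graded} we may assume that $A=A'$ and $\ft=\ft'$. The hypothesis on $\Delta$ gives $A_2^\ft=H_2$, so $H_2'\subset H_2$. Apply Lemma~\ref{centralizer} and Proposition~\ref{lattice}.
\end{proof}

\section{Reconstruction of quivers}
\subsection{Functions of degree at most two}
Let $Q$ be a quiver and let $\widetilde I=\{(i,r):i\in I,\ 1\le r\le v_i\}$. Then $\Lambda=\ZZ^{\widetilde I}/\ZZ(1,\dots,1)$, and all roots and weights are differences of coordinates $w_{i,r}$. For $\gamma\in\ZZ^{\widetilde I}$ and $k\in\ZZ$, put $u^k_i=\#\{r:\gamma_{i,r}\ge k\}$. The distance between two entries of $\gamma$ is the number of $k$ such that exactly one of them is at least $k$. Summing over weights and roots gives
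\begin{equation}\label{eq:levels}
\Delta(\gamma)=\sum_{k\in\ZZ}\delta(u^k).
\end{equation}
This proves the criterion for goodness stated in the introduction. From now on $Q$ is good. If there are $g_i$ loops at $i$, then $\delta(\alpha_i)=1-g_i+m_i/2$. So all $m_i\ge0$, and balanced vertices carry no loops.

Let $\gamma_u$ be the dominant vector with $u_i$ ones and $v_i-u_i$ zeros over each vertex $i$, and put $e_u=M_{\gamma_u}(1)$. For a subspace $U\subset A$, let $U^2$ be the span of the products of two of its elements.

\begin{lemma}\label{lowdegree}
A neutral cocharacter has $\Delta\ge2$, and equality can occur only if there is a $u$ with $\delta(u)=1$ and $2u\le v$. Moreover
\[
A_1=\ft\oplus\bigoplus_{\delta(u)=1}\CC e_u,\qquad A_2^\ft=H_2+\sum_{\delta(u)=1}\CC\,e_ue_{v-u}.
\]
\end{lemma}
\begin{proof}
The formula for $A_1$ follows from \eqref{eq:levels}. A nonzero $\gamma$ is neutral when the sum of those $u^k$ which differ from $0$ and $v$ is a multiple of $v$. Since $v$ is indivisible, there must be at least two of them, so $\Delta(\gamma)\ge2$. For dominant $\gamma$, equality means that $\gamma=\gamma_u+\gamma_{v-u}$ with $u\le v-u$ and $\delta(u)=1$. The support of $e_ue_{v-u}$ then contains $\gamma$ and lies in $\conv(W\gamma)$. The formula for $A_2^\ft$ follows by induction along $\preceq$.
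\end{proof}

\subsection{The Yangian of a balanced component}
Until the end of \S\ref{ss:conj}, all quivers are plain. Orient the edges joining $I\setminus B$ to $B$ towards $B$. Fix $i_0\notin B$ and put
\[
x_{i,r}=w_{i,r}-\frac1{v_{i_0}}\sum_sw_{i_0,s},\qquad a_i(z)=\prod_r(z-x_{i,r}),\qquad p_i=\sum_rx_{i,r}^2.
\]
The $x_{i,r}$ span $\fa^*$, with the single relation $\sum_rx_{i_0,r}=0$. So $H_2$ is spanned by $\ft^2$ and the $p_i$.

Let $D$ be a connected component of $B$. The Cartan matrix of $D$ takes the positive vector $v|_D$ to a nonnegative vector, which is nonzero because $\Gamma$ is connected. Hence $D$ is a Dynkin diagram of type ADE \cite[Theorem 4.3]{Kac90}. Let $\fs$ be its simple Lie algebra, with Cartan subalgebra $\fh$, highest root $\theta$ and simply connected group $S$. We identify roots with coroots. For each positive root $\alpha$ choose an $\mathfrak{sl}_2$-triple $(e_\alpha,h_\alpha,f_\alpha)$, written $(e_j,h_j,f_j)$ when $\alpha=\alpha_j$.

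Let $\cY$ be the classical limit of the Yangian of $\fs$. It is a graded Poisson algebra with $\cY_1=\fs$, generated by the coefficients of Drinfeld's currents $e_j(z),f_j(z),h_j(z)$. Define linear maps $t,\rho:\fh\to\cY_2$ by
\[
t(h_j)=[z^{-2}]\log h_j(z),\qquad\rho(h)=\tfrac12\sum_{\alpha>0}\alpha(h)\kappa_\alpha,\qquad\kappa_\alpha=e_\alpha f_\alpha.
\]
The elements $t(h)$ commute. By Drinfeld's theorem \cite{Dri88}, proved in \cite[Theorem 2.6]{GRW19}, there is an $\fs$-equivariant map $J:\fs\to\cY_2$ with
\begin{equation}\label{eq:tJ}
t(h)=J(h)-\rho(h).
\end{equation}
Put $\eta_\alpha=f_\alpha J(e_\alpha)-e_\alpha J(f_\alpha)$. Equivariance gives $\{J(h),\kappa_\alpha\}=\alpha(h)\eta_\alpha$. The cross terms in $\{t(h),t(h')\}=0$ therefore cancel, and
\begin{equation}\label{eq:cubic}
\{J(h),J(h')\}=-\{\rho(h),\rho(h')\}\qquad(h,h'\in\fh).
\end{equation}
For $\fs=\mathfrak{sl}_2$ this is empty. In its place we have Drinfeld's relation \cite[Appendix A]{GRW19}
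\begin{equation}\label{eq:quartic}
\{\{J(e_\theta),J(f_\theta)\},J(h_\theta)\}=h_\theta\eta_\theta.
\end{equation}

By \cite{KWWY14}, $\cY$ is the coordinate ring of the group of $g\in S[[z^{-1}]]$ with $g(\infty)=1$. Here $\fs$ acts by conjugation, and the currents are the coordinates of the Gauss decomposition. Write $\log g=g_1z^{-1}+g_2z^{-2}+\cdots$. Up to signs, $x\in\fs$ and $J(x)$ are the functions $(x,g_1)$ and $(x,g_2)$. Indeed, the Campbell--Hausdorff formula applied to the Gauss decomposition shows that $t(h)$ equals $\pm(h,g_2)$ plus a multiple of $\rho(h)$. So $J(h)\mp(h,g_2)$ is a multiple of $\rho(h)$. This multiple is zero, since $\rho$ is not equivariant for the Weyl group.

Regard $D$ as a framed quiver, where an edge from $j\in D$ to $k\notin D$ contributes $v_k$ framing dimensions at $j$. Let $\widetilde A_D$ be its Coulomb branch algebra, deformed by one central mass parameter of degree $1$ for each framing dimension. We recall its relation to $\cY$.

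\begin{theorem}[{\cite{KWWY14}; \cite[Theorem B.18, Corollary B.28]{BFN19}}]\label{gklo}
There is a graded Poisson homomorphism $\cY\to\widetilde A_D$ with the following properties.
\begin{enumerate}
\item The coefficients of $e_j(z)$ and $f_j(z)$ go to dressed minuscule monopole operators at $j$.
\item The image of $h_j(z)$ is the product of the monic polynomials whose roots are the masses at $j$ and the coordinates at the neighbours of $j$, divided by the square of the one whose roots are the coordinates at $j$.
\item Modulo the masses, the homomorphism is the restriction of functions to the slice
\[
\cW=\overline{\mathrm{Gr}^\lambda}\cap\{g\in S[z^{-1}]:g(\infty)=1\},
\]
where $\lambda$ is $\sum_{j\in D}v_j\alpha_j$ or its dual, according to conventions.
\end{enumerate}
\end{theorem}

The slice $\cW$ is irreducible of dimension $\sum_{\alpha>0}(\lambda,\alpha)$ and is stable under conjugation. A loop $g\in S[z^{-1}]$ with $g(\infty)=1$ has \new{type} $\nu$ if $g\in S[[z]]z^\nu S[[z]]$. It lies in $\cW$ exactly when its type is a weight of the irreducible representation $V(\lambda)$.

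Substitute the $x_{j,r}$ with $j\in D$ for the coordinates, and the $x_{k,r}$ with $k\notin D$ for the masses. The formula for a minuscule monopole operator \cite[Proposition 6.6]{BFN18} involves only the roots and weights which are nonzero on its cocharacter. So the operators in (1) become those of $Q$, and we obtain a graded Poisson homomorphism
\[
\Phi:\cY\to A,\qquad\Phi(h_j(z))=a_j(z)^{-2}\prod_{j-k}a_k(z),
\]
where the product runs over the edges of $\Gamma$ at $j$. The only relation among the $x_{i,r}$ involves no vertex of $D$, so we can still set the masses to zero after the substitution. Hence
\begin{equation}\label{eq:kernel}
\text{every element of }\ker\Phi\text{ vanishes on }\cW.
\end{equation}
We usually omit $\Phi$ from the notation. Then
\begin{equation}\label{eq:t}
t(h_j)=p_j-\tfrac12\sum_{j-k}p_k\qquad(j\in D).
\end{equation}
The supports of elements of $\fs$ vanish outside $D$, so $\fs$ commutes with $p_k$ for $k\notin D$. By plainness and Lemma~\ref{lowdegree}, $A_1$ is reductive with Cartan subalgebra $\ft$, and its simple ideals are the algebras $\fs$ of the components of $B$.

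\begin{example}
Take $GL(2)$ with four copies of $\CC^2$. Then $A_1=\mathfrak{sl}_2$, and $A_2^\ft$ has basis $h^2$, $ef$, $J(h)$. The plane $H_2$ is spanned by $h^2$ and $J(h)-ef$. The Weyl reflection moves it to the plane spanned by $h^2$ and $J(h)+ef$. Every plane spanned by $h^2$ and $cJ(h)-ef$ is Poisson commutative, so we must show that a second quiver can only produce $c=\pm1$.
\end{example}

\subsection{Uniqueness of $J$}
Let $\cE$ be the space of linear maps $\fs\to A_2$ which commute with the action of $\ft+\fs$. It contains $J$. It also contains the subspace $\cE_0$ of maps $x\mapsto\zeta x$, where $\zeta\in\ft$ commutes with $\fs$. Adding an element of $\cE_0$ to $J$ changes neither side of \eqref{eq:cubic} or \eqref{eq:quartic}.

Recall that $\Hom_\fs(\fs,\operatorname{Sym}^2\fs)=0$ unless $\fs=\mathfrak{sl}_n$ with $n\ge3$. In that case it is spanned by the map $q$ which sends $x$ to the function $\operatorname{tr}(xg_1^2)$. We put $q=0$ in all other cases.

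\begin{lemma}\label{span}
We have $\cE=\CC J+\CC q+\cE_0$. If $J\notin\CC q+\cE_0$, then $v_j\ge2$ for all $j\in D$.
\end{lemma}
\begin{proof}
As an $\fs$-module, $A_1$ is the sum of $\fs$ and a trivial module. By complete reducibility, the elements of $\cE$ with values in $A_1^2$ therefore form $\CC q+\cE_0$.

Consider the $(\ft+\fs)$-submodule $U=A_1^2+J(\fs)+A_2^\fs$. It contains $p_k$ for $k\notin D$, and it contains $t(\fh)$ by \eqref{eq:tJ}. The Cartan matrix of $D$ is invertible, so by \eqref{eq:t} it contains every $p_i$. Thus $A_2^\ft\subset U$ by Lemma~\ref{lowdegree}. Any element of $\cE$ maps $\fh$, and hence all of $\fs$, into $U$. Complete reducibility gives the first claim.

If $v_j=1$, then $e_j$ is supported on one $W$-invariant cocharacter, so $\{t(h_j),e_j\}\in\ft\,e_j$. Then $2J(e_j)=\{t(h_j)+\rho(h_j),e_j\}\in A_1^2$, and $J$ takes values in $A_1^2$.
\end{proof}

The next lemma treats the case in which \eqref{eq:cubic} degenerates. The slices that occur are among those of small coweights studied by Achar and Henderson \cite{AH13}.

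\begin{lemma}\label{degenerate}
Suppose that $\fs$ has rank at least $2$, and that $\{\rho(h),\rho(h')\}=0$ in $A$ for all $h,h'\in\fh$. Then $J\in\cE_0$.
\end{lemma}
\begin{proof}
We first show that $V(\lambda)$ has no weight $\beta+\beta'$ with $\beta,\beta'$ roots and $(\beta,\beta')=1$. Such roots generate a subalgebra $\mathfrak{sl}_3$. Let $a,b,a+b$ be its positive roots, and consider its regular nilpotent element
\[
n=\begin{pmatrix}1&1&0\\0&\varepsilon&1\\-1&0&\varepsilon^2\end{pmatrix},\qquad\varepsilon=e^{2\pi i/3}.
\]
The loops $1+nz^{-1}$ and $(1-nz^{-1})^{-1}$ have types $(2,-1,-1)$ and $(1,1,-2)$. One of them has type $\beta+\beta'$, so it gives a point of $\cW$ with $g_1=n$. Only the roots $a,b,a+b$ contribute to $\{\rho(h),\rho(h')\}$ at this point. The sum $\kappa_a+\kappa_b+\kappa_{a+b}$ commutes with each of its terms, so the value is
\[
-\tfrac14\big(a(h)b(h')-a(h')b(h)\big)\,\{\kappa_a,\kappa_b\}(n).
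\]
Here $\{\kappa_a,\kappa_b\}(n)=\pm(n_{12}n_{23}n_{31}-n_{13}n_{32}n_{21})\ne0$. This contradicts \eqref{eq:kernel}.

Now write $\lambda=\beta_1+\dots+\beta_l$ as a sum of as few roots as possible. Then all $(\beta_r,\beta_s)\ge0$, and removing the roots one at a time shows that every partial sum is a weight of $V(\lambda)$. So $(\beta_r,\beta_s)\neq1$. No root $\beta$ is repeated, since otherwise $\beta+(\beta-\alpha)$ would be a weight for any root $\alpha$ with $(\alpha,\beta)=1$. Hence the $\beta_r$ are pairwise orthogonal.

Moreover $(\lambda,\alpha)\le2$ for every root $\alpha$. Otherwise three of the $\beta_r$ pair to $1$ with $\alpha$. If $\nu$ is their sum, then $\nu-\alpha$ has square length $2$, so it is a root, and it pairs to $1$ with $\alpha$. The weight $\nu=\alpha+(\nu-\alpha)$ was excluded above.

The subalgebras $\mathfrak{sl}_2$ of the $\beta_r$ commute. So a sum $e$ of nonzero root vectors for the $\beta_r$ is nilpotent with neutral element $\lambda$, and $\exp(ez^{-1})$ has type $\lambda$. Let $\fs_i$ be the eigenspaces of $\ad\lambda$. The orbit of $e$ has dimension
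\[
\dim\fs_1+2\dim\fs_2=\sum_{\alpha>0}(\lambda,\alpha)=\dim\cW.
\]
Thus the conjugates of $\exp(ez^{-1})$ are dense in $\cW$, and $g_2=0$ on $\cW$.

By Theorem~\ref{gklo}, the image of $J(e_j)$ in $\widetilde A_D$ lies in the ideal generated by the masses. Comparing degrees and weights, it is $e_j$ times a linear form in the masses. So in $A$ we have $J(e_j)=\zeta e_j$, with $\zeta$ linear in the $x_{k,r}$ for $k\notin D$. The ratio $\zeta$ is $W$-invariant and commutes with $\fs$. By equivariance, $J(x)=\zeta x$ for all $x\in\fs$.
\end{proof}

\begin{proposition}\label{uniqueJ}
Suppose that $A=A'$ and $\ft=\ft'$. Let $\Phi,\Phi':\cY\to A$ come from components of $B$ and $B'$, and suppose that they agree on $\fs$. Then the resulting maps $J,J'\in\cE$ satisfy $J'\equiv\pm J\pmod{\cE_0}$.
\end{proposition}
\begin{proof}
Lemmas~\ref{span} and~\ref{degenerate} apply to both $J$ and $J'$.

We begin with a test point. Suppose that $D$ has type A and that $v_j\ge2$ for all $j\in D$. Then $\lambda\ge2\theta$. The loop $\exp(e_\theta z^{-1})\exp(f_\theta z^{-1})$ has type $2\theta$, with $g_1=e_\theta+f_\theta$ and $g_2=h_\theta/2$. Since $[g_1,g_2]\ne0$, a general conjugate under the $SL(2)$ of $\theta$ is a point $P\in\cW$ with
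\[
h_\theta(P)\ne0,\qquad\eta_\theta(P)\ne0,\qquad e_\alpha(P)=f_\alpha(P)=0\quad(\alpha\ne\theta).
\]
All $\{\kappa_\alpha,\kappa_\beta\}$ vanish at $P$, and so do the $\eta_\alpha$ with $\alpha\ne\theta$.

Next we show that $J$ and $J'$ are linearly dependent in $\cE/\cE_0$. By Lemma~\ref{span} we may assume that this space has dimension $2$. Then $\fs=\mathfrak{sl}_n$ with $n\ge3$, the point $P$ exists, and $J'\equiv cJ+bq$. Here $c\ne0$, because $J'$ and $q$ also span. Substitute $cJ+bq$ into \eqref{eq:cubic} and evaluate at $P$, as \eqref{eq:kernel} permits. Modulo $\fh^2$, the element $q(h)$ is a combination of the $\kappa_\alpha$. The coefficient of $\kappa_\theta$ is the sum $\sigma(h)$ of the first and last diagonal entries of $h$. Only the cross term survives at $P$, and we get
\[
bc\,\big(\theta(h)\sigma(h')-\theta(h')\sigma(h)\big)\,\eta_\theta(P)=0.
\]
For $n\ge3$ the forms $\theta$ and $\sigma$ are independent on $\fh$, so $b=0$.

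Suppose now that $\fs$ has rank at least $2$. If the right side of \eqref{eq:cubic} vanishes identically in $A$, then $J,J'\in\cE_0$ by Lemma~\ref{degenerate}. Otherwise neither lies in $\cE_0$. Then $J'\equiv cJ$, and \eqref{eq:cubic} gives $c^2=1$.

Finally let $\fs=\mathfrak{sl}_2$. We may assume $\cE\ne\cE_0$. By Lemma~\ref{span}, the point $P$ exists and $J'\equiv cJ$ with $c\ne0$. Relation \eqref{eq:quartic} for $J$ and $J'$ gives $(c^3-c)h_\theta\eta_\theta=0$ in $A$. Evaluating at $P$ gives $c^2=1$.
\end{proof}

\subsection{Conjugacy of integrable systems}\label{ss:conj}
Let $K$ be the group of graded Poisson automorphisms of $A$ generated by the $\exp\ad x$ with $x\in A_1$.

\begin{theorem}\label{conjugacy}
Let $Q$ and $Q'$ be plain, and suppose that $A=A'$ as graded Poisson algebras, with $\ft=\ft'$. Then some element of $K$ normalizing $\ft$ takes $H'$ onto $H$.
\end{theorem}
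\begin{proof}
The sets $B$ and $B'$ give two bases of the root system of $(A_1,\ft)$. After moving the primed structure by an element of $K$ normalizing $\ft$, we may assume that the bases and the Chevalley generators agree. Proposition~\ref{uniqueJ} then applies to each component $D$. By \eqref{eq:tJ},
\[
t'(h)\equiv\pm J(h)-\rho(h)\pmod{\ft^2},
\]
with a sign depending on $D$.

If the sign is negative, apply a lift $\dot w\in K$ of the longest element $w$ of the Weyl group of $\fs$. We have $\dot wJ(h)=J(wh)$ and $\dot w\rho(h)=-\rho(wh)$, so $\dot w\,t'(h)\equiv-t(wh)$. By \eqref{eq:t}, $\dot w$ fixes $t(h_k)$ and $t'(h_k)$ for $k$ in the other components. So we may assume that $t(h_j)\in H'_2$ for every $j\in B$.

Let $a\in H'_2$. Then $a$ lies in $A_2^\ft$ and commutes with all $t(h_j)$. By Lemma~\ref{lowdegree} and plainness, every $\gamma$ in the support of $a$ has a representative vanishing outside $B$. If $\gamma_{j,r}\ne0$, then \eqref{eq:t} shows that $x_{j,r}$ has coefficient $2\gamma_{j,r}\ne0$ in $\partial_\gamma t(h_j)$. This contradicts $\{t(h_j),a\}=0$. So $a$ is supported at $0$, and $H'_2\subset H_2$. Lemma~\ref{centralizer} finishes the proof.
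\end{proof}

\subsection{Whitney equivalence}
We can now prove the main theorem. We use Whitney's theorem \cite{Whi33}: an isomorphism between the cycle matroids of two graphs matches their blocks, and on each block it is realized by a sequence of twists at pairs of vertices.

\begin{proof}[Proof of Theorem~\ref{mainA}]
$(1)\Rightarrow(2)$. By Lemma~\ref{lowdegree}, Proposition~\ref{graded} applies. If both quivers are plain, use Theorem~\ref{conjugacy}. Under the other hypothesis, Lemma~\ref{lowdegree} gives $\Delta>2$ on neutral cocharacters, and we use Theorem~\ref{mainB}.

$(2)\Rightarrow(3)$. By Proposition~\ref{lattice} we may identify $(\Lambda,W,\Delta)$ with $(\Lambda',W',\Delta')$. All roots and nonzero weights are differences of two coordinates, so they are primitive in $\Lambda^*$. The roots are therefore determined by the reflections in $W$. Then $\Delta$ determines the function $\sum_\chi|\chi|$. The absolute values of pairwise non-proportional linear forms are linearly independent, so the nonzero weights are determined up to sign, with their multiplicities.

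Let $\widetilde\Gamma$ be the graph on $\widetilde I$ with a red edge for each positive root and a black edge for each nonzero weight. We have shown that $\widetilde\Gamma$ and $\widetilde\Gamma'$ have isomorphic cycle matroids, with colours preserved. The coloured graph determines $Q$, since its red components are the fibres of $\widetilde I\to I$.

Call two vertices in one fibre twins. Twins are adjacent and have the same other neighbours. So a cut vertex of $\widetilde\Gamma$ has no twin, and the blocks of $\widetilde\Gamma$ are the graphs of the pieces of $Q$. Let $\{a,b\}$ separate a block. If $a$ had a twin other than $b$, then $b$ alone would separate the block, and the same holds with $a$ and $b$ exchanged. So either $\{a,b\}$ is a whole fibre, or $a$ and $b$ are both abelian. In the first case a twist at $\{a,b\}$ gives an isomorphic coloured graph. In the second case it comes from a twist of the quiver. Whitney's theorem now gives (3).

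$(3)\Rightarrow(4)$. At an abelian cut vertex, use the quotient by $\CC^\times$ to remove its factor $GL(1)$. This shows that $(G,N)$ is the product of the theories of the pieces. For a twist at $a,b$, consider the automorphism of $G$ which sends $g_i$ to $g_ag_b\,(g_i^{T})^{-1}$ at the vertices $i\ne a,b$ of the twisted subgraph, and fixes the other factors. It takes $N$ to the representation of the twisted quiver, up to dualizing summands.

$(4)\Rightarrow(1)$. The representation $N'$ is obtained from $N$ by dualizing some irreducible summands, which does not change $A$.
\end{proof}

\subsection{Families of plain quivers}
It remains to justify the list in the introduction. The proof of (4) below is a reflection argument in the manner of \cite[\S8]{CB01}.

\begin{proposition}\label{plain}
Let $Q$ be good, let $o\in I$, and let $\Gamma_0$ be obtained from $\Gamma$ by deleting $o$. Then $Q$ is plain in each of the following cases.
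\begin{enumerate}
\item $v_o=1$, and $\Gamma_0$ is a union of Dynkin diagrams.
\item $v_o=1$, and $\Gamma_0$ is affine with null root $n$ and level $\sum m_in_i\ge3$.
\item $v_o=1$, and every nonzero $m_i$ with $i\ne o$ exceeds $2+2\sum v_jv_k$, the sum being over the edges of $\Gamma_0$.
\item $m_o\ge3$, and $\Gamma_0$ is a union of Dynkin diagrams.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $B$ be the set of balanced vertices other than $o$. If $\delta(u)=1$ and $u_o=0$, then in each case \eqref{eq:delta} forces $\sum m_iu_i=0$, so $u$ is supported on $B$. Since $\delta(u)=\delta(v-u)$, it remains to exclude $0<u_o<v_o$ in case (4).

Suppose that such a $u$ exists, and let $c$ be the componentwise minimum of $u$ and $v-u$. The vectors $a=u-c$ and $a'=v-u-c$ have disjoint supports, so $\delta(c)=\delta(u)+\frac12(a,a')\le1$. Thus $\delta(c)=1$, $2c\le v$ and $c_o>0$. Replace $c$ by a minimal vector with these three properties.

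We claim that $(c,\alpha_j)\le0$ for all $j$. If not, then $c_j>0$ and $j$ has no loops. We cannot have $c=\alpha_j$, for then $j=o$ and $\delta(c)=1+m_o/2$. So
\[
1\le\delta(c-\alpha_j)=2-(c,\alpha_j)-m_j/2.
\]
This forces $m_j=0$ and $\delta(c-\alpha_j)=1$. Then $j\ne o$, which contradicts minimality.

It follows that $(c,c)\ge(c,v-c)=-2$. On the other hand, $(c,c)=2-\sum m_ic_i$ is negative and even. So $(c,c)=-2$, and $\delta(v-2c)=-(c,v-2c)=0$. Since $v$ is indivisible, $v-2c\ne0$, and this contradicts goodness.
\end{proof}

\end{document}
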